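\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Mo}[1]{\mathcal{M}_{#1}}
\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\CH}{CH}
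\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Fr}{Fr}

\title{Orbit closures whose classes are not H-tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The H-tautological ring enlarges the tautological ring of the moduli space of curves by the cycles of admissible covers. Benirschke asked whether it contains the classes of all affine invariant submanifolds. Our main result is that every affine invariant submanifold has, in every sufficiently large genus, a covering construction whose Chow class is not H-tautological, even modulo algebraic equivalence. We also show that connected components of strata of exact differentials span an infinite-dimensional space modulo H-tautological classes. Both results come from finding Heegner cycles in the boundary of these loci.
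\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from Teichm\"uller dynamics: Cycle classes of orbit closures}
The group $\GL_+(2,\RR)$ acts on every stratum of holomorphic differentials. Its orbit closures are the {\em affine invariant submanifolds}. They are locally cut out by real linear equations among periods \cite{EM,EMM}, and they are algebraic \cite{Filip}. Each of them therefore has a {\em class} in the Chow ring of $\Mb{g,n}$ or of $\Mb{g}$: one projectivizes, takes the closure in the space of multi-scale differentials \cite{BCGGM} and pushes forward. Euler characteristics and dynamical invariants of orbit closures are tied to intersection numbers on these closures \cite{CMSa,CMSc}, so one would like to have a ring in which the classes can be computed.

The classes of strata are tautological \cite{Sauvaget}. Benirschke \cite{Ben} treated two families of linear subvarieties of meromorphic strata, the strata of exact differentials and the residue subspaces, and found tautological classes again. In general the tautological ring is too small, because loci of branched covers can be non-tautological \cite{GP,vZ,LianNT,ACC}. These loci all lie in Lian's {\em H-tautological ring} \cite{Lian}, which is generated by the spaces of admissible $G$-covers for all finite groups $G$. This led to the following question.

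\begin{question}[{\cite[Question 1.4]{Ben}}]\label{question}
Does the H-tautological ring of $\Mb{g,n}$ contain the class of every affine invariant submanifold?
\end{question}

Our main result is that it does not, and that a counterexample lies over every orbit closure. A {\em covering construction} of an affine invariant submanifold $N$ is an affine invariant submanifold formed by branched covers of surfaces in $N$, see Section~\ref{sec:covering}.

\begin{theorem}\label{thm:main}
Let $N$ be any affine invariant submanifold. For every sufficiently large $g$ there exists a covering construction of $N$ of genus $g$, without marked regular points, whose class in $\CH^*(\Mb{g})$ is not algebraically equivalent to an H-tautological class. The same holds for its class in $\CH^*(\Mb{g,n})$, where the $n$ zeros are marked.
\end{theorem}

In particular there are counterexamples of every rank, and there are both arithmetic and non-arithmetic ones.

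\subsection{Fields of definition of cycle classes}
The obstruction is arithmetic. Throughout the paper, $F$ denotes a subfield of $\CC$ that is finitely generated over the maximal abelian extension $\Qab$ of $\QQ$.

\begin{definition}
A class $\alpha\in\CH^*(\Mb{g,n})$ is {\em $F$-invariant} if $\sigma\alpha$ is algebraically equivalent to $\alpha$ for all $\sigma\in\Aut(\CC/F)$.
\end{definition}

H-tautological classes are $\Qab$-invariant (Lemma~\ref{lem:invariant}), and they are preserved by forgetting marked points. Theorem~\ref{thm:main} thus follows from the case $F=\Qab$ of the next statement.

\begin{theorem}\label{thm:general}
Fix $N$ and $F$. For every sufficiently large $g$ there exists a covering construction of $N$ of genus $g$, without marked regular points, whose class in $\CH^*(\Mb{g})$ is not $F$-invariant. The bound on $g$ depends only on $F$ and on the stratum of $N$.
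\end{theorem}

\begin{corollary}
Theorem~\ref{thm:main} remains true if finitely many arbitrary Chow classes are added to the generators of the system of H-tautological rings.
\end{corollary}

\begin{proof}
Choose $F$ such that the new generators are defined over $F$. By the proof of Lemma~\ref{lem:invariant}, the enlarged system consists of $F$-invariant classes.
\end{proof}

M\"oller \cite{Moller} showed that $\Gal(\Qbar/\QQ)$ acts faithfully on origami curves, so it was known that Galois conjugation moves orbit closures. The difficulty in Theorem~\ref{thm:general} is to show that it moves their classes. It never does so in cohomology, which gives the next corollary.

\begin{corollary}
For every $N$ and every sufficiently large $g$, there are two covering constructions of $N$ in the same stratum of genus $g$ whose classes in $\Mb{g}$ are homologous but not algebraically equivalent.
\end{corollary}

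\begin{proof}
Choose $F$ such that $N$ is defined over $F$. Then $\Aut(\CC/F)$ permutes the covering constructions of $N$, and by Theorem~\ref{thm:general} it suffices to see that conjugate cycles are homologous. Every cycle is algebraically equivalent to one defined over $\Qbar$. Hence $\Aut(\CC)$ acts on the finite-dimensional space of cycles modulo homological equivalence through a finite quotient of $\Gal(\Qbar/\QQ)$. For every prime $l$ this space embeds in the $l$-adic cohomology of $\Mb{g}$, which is unramified outside $l$ because $\Mb{g}$ is smooth and proper over $\ZZ$. The finite quotient is therefore unramified at all primes, and it is trivial by Minkowski's theorem.
\end{proof}

\subsection{Components of strata of exact differentials}
Passing from a function $f$ to $df$ identifies a Hurwitz space of covers of $\PP^1$ with ramification profile $\underline{\lambda}$ with a stratum of $\underline{\lambda}$-exact differentials. Faber and Pandharipande \cite{FP} proved that the class of such a space is tautological, and \cite{Ben} gives a second proof. Both results concern the sum over all connected components. Single components behave very differently.

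\begin{theorem}\label{thm:hurwitz}
Consider $\CH^*(\Mb{1,11})$, or $\CH^*(\Mb{g})$ for any sufficiently large $g$. The classes of connected components of Hurwitz spaces of covers of $\PP^1$ span an infinite-dimensional space modulo H-tautological classes and algebraic equivalence.
\end{theorem}

Eleven marked points is the minimum in genus one, since the Chow ring of $\Mb{1,n}$ is tautological for $n\leq 10$ \cite{Bel}.

Theorems~\ref{thm:main} and~\ref{thm:hurwitz} also address Lian's problem of constructing cycles that are not H-tautological \cite[Section 1.5]{Lian}. Such cycles were known to exist, because the H-tautological ring is countable and $\CH_0(\Mb{1,11})$ is not. Our examples have a modular description, and those in Theorem~\ref{thm:hurwitz} are defined over number fields.

Two variants of Question~\ref{question} are not settled here. The first replaces the Chow ring by cohomology, where our obstruction vanishes. The second enlarges Lian's ring by the classes of all connected components of all spaces of $G$-covers. Our examples are built from $N$ and such components, so they say nothing new about that larger ring.

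\subsection{Outline}
In Section~\ref{sec:lattes} we consider Latt\`es covers of $\PP^1$ with five marked fibers. Their Hurwitz spaces have components that map onto Heegner cycles of prime conductor $c$ in $\Mb{1,11}$. For large $c$ these cycles are not $F$-invariant. We prove this in the appendix by the method of Schoen \cite{Schoen}, as developed in \cite{BDLP,Lil}. Heegner cycles also appear as non-tautological classes, on $\Mb{1,17}$, in \cite{CKPPPS}.

Section~\ref{sec:det} contains the main construction. We build covers of an arbitrary curve from which a Latt\`es cover bubbles off when the branch points collide. There are two difficulties. First, braiding the branch points tends to connect a Latt\`es cover to all of its conjugates over $\Qab$, and the sum of the conjugates is invariant. We prevent this with a determinant that is constant in connected families. Second, the bubble is attached at $4c$ nodes, so the boundary stratum is met with large excess. We add just enough free marked points to absorb the excess class. The Heegner cycle can then be recovered from the class of the covering construction by operations defined over $\QQ$.

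In Section~\ref{sec:unmark} we remove the marked points by further cyclic covers and finish the proofs. This step is a variant of the diagonal argument of Graber and Pandharipande \cite{GP}.

\section{Preliminaries}

\subsection{Conventions}
We work over $\CC$. Chow groups have rational coefficients unless stated otherwise, and subvarieties are closed and irreducible. We write $\sim$ for algebraic equivalence. It is compatible with pushforward, pullback and Chern classes, and it satisfies the localization sequence \cite[Section 10.3]{Fulton}.

For a stable graph $\Gamma$ we let $\zeta_\Gamma:\Mb{\Gamma}\to\Mb{g,n}$ be the gluing map. An {\em elementary operator} is a composition of pullbacks along gluing maps, multiplications by tautological classes, and pushforwards along projections and forgetful maps. Elementary operators are defined over $\QQ$, so they preserve $F$-invariance. We will use that $\kappa_1$ is ample on $\Mb{g,n}$.

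\subsection{The H-tautological ring}
Let $G$ be a finite group. A {\em pointed admissible $G$-cover} is a connected admissible $G$-cover $\widetilde X\to Y$ of a stable curve, with a distinguished point over each marked point of $Y$. The {\em monodromy} at a distinguished point of ramification index $e$ is the generator of its stabilizer that acts on the tangent line by $\exp(2\pi i/e)$. Covers with given genus and monodromy form a smooth proper Deligne--Mumford stack, which need not be connected. The map remembering $Y$ is flat, proper and quasi-finite, and it is \'etale over the locus of smooth curves \cite{ACV}, \cite[Theorem 3.7]{SvZ}.

Lian \cite{Lian} considers the Chow rings of all finite products of these stacks. The H-tautological rings form the smallest system of subalgebras that contains the $\psi$- and $\kappa$-classes and is stable under pushforward along gluing, forgetful, restriction-corestriction and diagonal maps. Taking $G$ trivial gives the H-tautological ring of $\Mb{g,n}$.

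\begin{lemma}\label{lem:invariant}
Every H-tautological class is fixed by $\Aut(\CC/\Qab)$.
\end{lemma}

\begin{proof}
The only complex numbers entering the definition of the stacks and of the four types of maps are roots of unity. So all of them are defined over $\Qab$, and so are the $\psi$- and $\kappa$-classes. The classes fixed by $\Aut(\CC/\Qab)$ therefore form a system of subalgebras with the required properties, and this system contains the smallest one.
\end{proof}

\subsection{Covering constructions}\label{sec:covering}
We label the zeros of a differential and allow marked regular points. Let $N$ be an affine invariant submanifold of genus $h$. Consider the space parametrizing a surface $(Y,\omega)\in N$, a fixed number of additional free marked points, and a connected cover $f:X\to Y$ of fixed degree that is branched only over marked points, with all their preimages labeled. The assignment $(X,f^*\omega)$ maps each irreducible component of this space finitely onto an affine invariant submanifold. A {\em covering construction} of $N$ is the result of repeating this operation and of forgetting marked regular points (and taking closures).

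Select $n$ of the marked points of $N$. The class of $N$ in $\Mb{h,n}$ vanishes unless $\PP N\to\Mo{h,n}$ is generically finite onto its image. In that case the class is a positive multiple of $[\cl Z]$, where $Z\subseteq\Mo{h,n}$ is the closure of the image, and we say that $Z$ {\em comes from} $N$. We use the same terminology for a connected component of a Hurwitz space of covers of $\PP^1$, in which the points of finitely many fibers, including all ramified ones, are marked.

\begin{definition}
Let $\Hb$ be a union of connected components of a stack of pointed admissible $G$-covers $\widetilde X\to Y$ with $Y\in\Mb{h,n+k}$, and let $B\subseteq G$ be a subgroup. Let $\delta:\Hb\to\Mb{h,n}$ remember $Y$ with its first $n$ points. Let $\phi:\Hb\to\Mb{g,r}$ remember $X=\widetilde X/B$ with $r$ of the points lying over marked points. We call
\[
\Psi=\phi_*\delta^*:\CH^*(\Mb{h,n})\to\CH^*(\Mb{g,r})
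\]
a {\em Hurwitz correspondence}.
\end{definition}

\begin{lemma}\label{lem:covering}
If $Z\subseteq\Mo{h,n}$ comes from $N$, then $\Psi[\cl Z]$ is a linear combination of classes $[\cl{Z'}]$, where each $Z'\subseteq\Mo{g,r}$ comes from a covering construction of $N$. If $Z$ comes from a component of a Hurwitz space of covers of $\PP^1$, then so do the $Z'$.
\end{lemma}

\begin{proof}
The map $\delta$ is flat, and smooth covers are dense in its fibers over $\Mo{h,n}$. Hence every irreducible component $K$ of $\delta^{-1}(\cl Z)$ dominates $\cl Z$ and generically parametrizes smooth covers, with the last $k$ points moving freely. After a generically finite base change of $K$, the curve $Y$ carries a differential from $\PP N$ and all points over its marked points are labeled. Pulling back the differential gives a generically finite dominant rational map to the projectivization of a covering construction, and $\phi$ factors through it. In the second case we compose $X\to Y$ with the map $Y\to\PP^1$ and also mark the fibers through the $k$ free points.
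\end{proof}

\subsection{Restriction to the boundary}
Let $T$ be an integral proper Deligne--Mumford stack with a map $f:T\to\Mb{g,n}$, and set $T_\Gamma=T\times_{\Mb{g,n}}\Mb{\Gamma}$. A point of $T_\Gamma$ is a point $t\in T$ together with a {\em $\Gamma$-structure}, that is, a choice of nodes that cut the curve $f(t)$ into connected subcurves as prescribed by $\Gamma$. The class $\zeta_\Gamma^*f_*[T]$ is the pushforward of the refined pullback $\zeta_\Gamma^![T]\in\CH_*(T_\Gamma)$. We need two special cases of the excess intersection formula, compare \cite[Appendix A]{GP} and \cite{SvZ}.

\begin{lemma}\label{lem:gysin}\leavevmode
\begin{enumerate}
\item Suppose $\Gamma$ has one edge and $f(T)$ meets $\Mo{g,n}$. Then all irreducible components of $T_\Gamma$ have dimension $\dim T-1$, and each occurs in $\zeta_\Gamma^![T]$ with a positive coefficient.
\item Suppose that for every point of $T_\Gamma$ the chosen nodes persist in a neighborhood of $t$. Then $T_\Gamma\to T$ is finite \'etale and
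\[
\zeta_\Gamma^![T]=\prod_{\{x,x'\}\in E(\Gamma)}(-\psi_x-\psi_{x'})\cap[T_\Gamma].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\zeta_\Gamma$ is finite. Locally it is the inclusion of the common zero locus of the smoothing parameters of the chosen nodes. In (1) the single parameter is a nonzero function on $T$. In (2) all parameters vanish on $T$, so the excess bundle is the whole normal bundle.
\end{proof}

\section{Latt\`es covers and Heegner cycles}\label{sec:lattes}

\subsection{The cycles}
Let $\calO=\ZZ[i]$ and let $E$ be the elliptic curve $y^2=x^3-x$, so that $E(\CC)\simeq\CC/\calO$. From now on $c$ denotes a prime with $c\equiv 3\pmod 4$. Then $A=\calO/c\calO$ is a field with $c^2$ elements.

For an $\FF_c$-line $\ell\subset A$ let $\Lambda_\ell\subset\calO$ be its preimage and let $u:E_\ell=\CC/\Lambda_\ell\to E$ be the induced isogeny of degree $c$. Set
\[
C_\ell=\{(a,b)\in E_\ell\times E_\ell\,:\,u(b)=i\,u(a)\}.
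\]
Since $i\ell\neq\ell$, we have $\Lambda_\ell+i\Lambda_\ell=\calO$ and $\Lambda_\ell\cap i\Lambda_\ell=c\calO$. Hence $z\mapsto(z,iz)$ is an isomorphism from $\CC/c\calO$ onto $C_\ell$.

\begin{definition}
The {\em Heegner cycle} of $\ell$ is the five-dimensional subvariety
\[
Z_\ell=\{(E_\ell,0,a_1,b_1,\ldots,a_5,b_5)\,:\,(a_j,b_j)\in C_\ell\}\subset\Mo{1,11}.
\]
For the line $\ell=\FF_c$ we write $Z_c$.
\end{definition}

Multiplication by $i$ identifies $(E_\ell,C_\ell)$ with $(E_{i\ell},C_{i\ell})$, so $Z_{i\ell}=Z_\ell$.

The cycle $Z_\ell$ comes from a component of a Hurwitz space. Indeed, the Latt\`es cover
\[
E_\ell\xrightarrow{\,u\,}E\longrightarrow E/\mu_4=\PP^1
\]
has degree $4c$ and three branch points, with profiles $(4^c),(4^c),(2^{2c})$. The points $a_j$ and $b_j$ lie in a common fiber. If we mark five unramified fibers, the component of the Hurwitz space through this cover is obtained by moving the five fibers. Remembering only $0$ and the $a_j,b_j$ maps it generically finitely onto a dense subset of $Z_\ell$.

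\subsection{The Galois action}
Division by $c$ identifies $A$ with $E[c]$, the curve $E_\ell$ with $E/\ell$, and $C_\ell$ with the image of the graph of $i:E\to E$. It follows that
\[
\sigma Z_\ell=Z_{\sigma\ell}\quad\text{for all }\sigma\in\Aut(\CC/\QQ(i)).
\]

\begin{lemma}\label{lem:galois}\leavevmode
\begin{enumerate}
\item Given $F$, there exist $\sigma\in\Aut(\CC/F)$, an element $\varpi\in\calO$ of norm $5$ and $\nu\geq1$ such that $\sigma\ell=\varpi^{2\nu}\ell$ for all $c$ and all $\ell$.
\item Let $p\equiv3\pmod 4$ be prime and let $\Fr_p\in\Gal(\Qbar/\QQ(i))$ be a Frobenius element at $p$. Then $\Fr_p\ell=\ell$ for all $c\neq p$ and all $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $E$ has ordinary reduction at $5$. A Frobenius element $\varphi\in\Gal(\Qbar/\QQ(i))$ at a place over $5$ therefore acts on all $E[c]$ as one element $\varpi\in\calO$ of norm $5$. Complex conjugation acts antilinearly on $E[c]$. So the commutator $\sigma_0$ of $\varphi$ and complex conjugation acts as $\varpi/\overline{\varpi}=\varpi^2/5$, and it is trivial on $\Qab$. The field $F_0=F\cap\Qbar$ is finite over $\Qab$ and is thus fixed by a power $\sigma_0^\nu$. As $F$ and $\Qbar$ are linearly disjoint over $F_0$, this power extends to an element of $\Aut(\CC/F)$.

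In (2) the reduction of $E$ at $p$ has trace zero and the residue field of $\QQ(i)$ is $\FF_{p^2}$. Hence $\Fr_p$ acts on $E[c]$ as the integer $-p$.
\end{proof}

The following theorem says that this action survives on cycle classes. It is proved in Appendix~\ref{sec:AJ}.

\begin{theorem}\label{thm:heegner}
Given $F$, the class $[\cl{Z_c}]\in\CH^6(\Mb{1,11})$ is not $F$-invariant when $c$ is sufficiently large.
\end{theorem}

\section{The class of a covering construction}\label{sec:det}

In this section we fix $h,n\geq1$ and $c>7$. Our goal is the following.

\begin{theorem}\label{thm:extract}
There exist a Hurwitz correspondence $\Psi:\CH^*(\Mb{h,n})\to\CH^*(\Mb{g,r})$ with $g,r\geq1$, and elementary operators $\Phi_s$ for $s\geq0$, such that for every subvariety $Z\subseteq\Mo{h,n}$ of dimension $s$ the class $\Phi_s\Psi[\cl Z]$ is a positive multiple of $[\cl{Z_c}]$.
\end{theorem}

\subsection{The determinant of a cover}
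We set
\[
d=4c,\qquad m=d-2,\qquad G=A^{2h+1}\rtimes\mu_4,\qquad B=\FF_c^{2h+1}\subset A^{2h+1},
\]
where $\mu_4\subset\calO$ acts by scalars. The target curves $Y$ have genus $h$ and marked points
\[
y_1,\ldots,y_n,\qquad w_1,\ldots,w_m,\qquad p_1,p_2,p_3,\qquad q_1,\ldots,q_5.
\]
We consider pointed admissible $G$-covers $\widetilde X\to Y$ whose monodromy over $p_1,p_2,p_3$ maps to $i,i,-1\in\mu_4$ and is trivial over the other marked points. There are intermediate covers
\[
X=\widetilde X/B\longrightarrow Y_1=\widetilde X/A^{2h+1}\longrightarrow Y.
\]

An element of $G\setminus A^{2h+1}$ has the same order as its image in $\mu_4$. So $\widetilde X\to Y_1$ is unramified at all marked points. Suppose that $Y_1$ is of compact type. The vanishing cycles of $Y_1$ are then null-homologous, so this abelian cover is \'etale at the nodes as well. It is classified by a $\mu_4$-equivariant surjection
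\[
\theta:H_1(Y_1,\ZZ)\to A^{2h+1},
\]
and $X\to Y_1$ is the \'etale cover classified by $\theta$ modulo $B$.

Let $L$ be the quotient of $H_1(Y_1,\ZZ)\otimes_{\ZZ[\mu_4]}\calO$ by its torsion. The torsion is $2$-primary, because $\calO[1/2]$ is a direct factor of $\ZZ[1/2][\mu_4]$. The $\calO$-module $L$ is free of rank $2h+1$, the negative of the Euler characteristic of a genus $h$ surface with three punctures. Hence $\theta$ induces an isomorphism $L/cL\to A^{2h+1}$. We compute its determinant in an $\calO$-basis of $L$. Since $\calO^\times=\mu_4$, we obtain a well-defined element
\[
\det\theta\in A^\times/\mu_4.
\]
The homology of curves of compact type is locally constant in families, and so is $\det\theta$. A connected component of the stack of $G$-covers is irreducible, so $\det\theta$ takes a single value on it.

\subsection{The correspondence and the operators}
We specify a component by giving one nodal cover, the {\em base cover}. Let $Y=Y'\cup P$ have one node, where $Y'$ is smooth of genus $h$ and carries the $y_j,w_j$, and $P=\PP^1$ carries the $p_j,q_j$. We identify $P$ with $E/\mu_4$ so that $p_1,p_2,p_3$ are the images of $0,\frac{1+i}{2},\frac12$. Let $Y_1$ consist of $E$ and four copies of $Y'$, attached at the four points over the node. After choosing one of these copies we have
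\begin{equation}\label{eq:L}
L=\big(H_1(Y',\ZZ)\otimes\calO\big)\oplus H_1(E,\ZZ),\qquad H_1(E,\ZZ)=\calO.
\end{equation}
Let $\theta$ send a basis of $H_1(Y',\ZZ)$, followed by $1\in H_1(E,\ZZ)$, to the standard basis of $A^{2h+1}$. The resulting cover $\widetilde X$ is Galois over $Y$. Its group is an extension of $\mu_4$ by $A^{2h+1}$, which splits since the orders are coprime. We obtain a $G$-cover with $\det\theta=1$.

The cover $X\to Y_1$ is trivial over the chosen copy of $Y'$. We pick the distinguished points over the $y_j,w_j$ so that their images in $X$ lie on a single one of these sheets, and pick the other distinguished points arbitrarily. Over $E$, the curve $X$ consists of $c^{2h}$ copies of $E_\ell$ with $\ell=\FF_c$.

Let $\Hb$ be the connected component containing the base cover. Let $\delta:\Hb\to\Mb{h,n}$ remember $(Y,y_1,\ldots,y_n)$, and let $\phi:\Hb\to\Mb{g,r}$ remember $X$ with {\em all} points over marked points. This defines $\Psi$.

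The operators are defined using two stable graphs. The graph $\Gamma_1$ has two vertices and one edge. Its first vertex has genus $h$, and its legs are the distinguished points over the $y_j,w_j$. For a curve $X$ with a $\Gamma_1$-structure, we call the subcurve at the first vertex the {\em tail}. We write $X^\dagger$ for the other subcurve and $*\in X^\dagger$ for the attaching point.

In the base cover, choose a copy of $E_\ell$ that does not contain $*$. It has $d$ nodes, and the set $S$ of labels of its marked points has
\[
|S|=c+c+2c+5d=24c
\]
elements. Choose $o\in S$ over $p_1$, and choose $a_j,b_j\in S$ over $q_j$ such that $i\in\mu_4$ maps the image of $a_j$ in $Y_1$ to the image of $b_j$. The points over $q_j$ are labeled by cosets of $B$ in $G$, so this relation holds on all of $\Hb$. Let $\Gamma_2$ be obtained from the dual graph of $X^\dagger$ by contracting all edges except the $d$ edges at the chosen copy of $E_\ell$. We call the vertex of this copy $v$.

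\begin{definition}
The operator $\Phi_s:\CH^*(\Mb{g,r})\to\CH^*(\Mb{1,11})$ is the composition of the following steps.
\begin{enumerate}
\item Pull back along $\zeta_{\Gamma_1}$ and multiply by $\kappa_1^s$, pulled back from $\Mb{h,n}$ through the tail and its points over $y_1,\ldots,y_n$.
\item Push forward to the factor parametrizing $X^\dagger$ and pull back along $\zeta_{\Gamma_2}$.
\item Push forward to the factor of $v$ and forget all points except $o,a_1,b_1,\ldots,a_5,b_5$.
\end{enumerate}
\end{definition}

\subsection{The boundary of the correspondence}
We now determine all $\Gamma_1$- and $\Gamma_2$-structures that contribute. Let $D=\Hb\times_{\Mb{g,r}}\Mb{\Gamma_1}$.

\begin{lemma}\label{lem:tail}\leavevmode
\begin{enumerate}
\item At every point of $D$, a node divides $Y$ into a subcurve $Y'$ of genus $h$ carrying the $y_j,w_j$ and a subcurve $P$ of genus zero carrying the $p_j,q_j$. The tail maps isomorphically to $Y'$, and $X\to Y$ is \'etale over the node.
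\item Suppose moreover that $Y$ is of compact type. Let $P_0$ be the component of $P$ where the paths between $p_1,p_2,p_3$ meet. Then $Y_1$ is of compact type and consists of a copy of $E$ over $P_0$, trees of rational curves, and four copies of $Y'$. As a cover of $E$, each component of $X$ over $P_0$ is isomorphic to $\CC/c\calO$, or to $E_\ell$ with $\ell\in\{\FF_c,i\FF_c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions in (1) are preserved under specialization, so we consider a general point of a component of $D$. By Lemma~\ref{lem:gysin}(1), the curve $Y$ has exactly one node there. Each component of $X$ surjects onto a component of $Y$, and the tail has no points over the $p_j,q_j$. Hence $Y=Y'\cup P$ is reducible with the marked points distributed as claimed, and the tail is a smooth connected cover of $Y'$. It has only one point over $y_1$, where the cover is unramified. So it maps isomorphically to $Y'$, and $P$ has genus zero. The tail gives a section of $Y_1\to Y$ over $Y'$, so this $\mu_4$-cover is trivial over $Y'$. Over $P$ it is connected. Thus $Y_1$ is of compact type and $X\to Y_1$ is \'etale, which proves (1).

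In (2), the cover $Y_1\to Y$ is again trivial over $Y'$. Each connected component of $P\setminus P_0$ contains at most one of the $p_j$, so its preimage in $Y_1$ consists of trees of rational curves. Over $P_0$ we get the $\mu_4$-cover with monodromy $i,i,-1$, which is $E$. Hence $L$ has the form \eqref{eq:L}, where we use the copy of $Y'$ lying under the tail.

Let $\gamma_1,\ldots,\gamma_{2h}$ be a basis of $H_1(Y',\ZZ)$ and let $x=\theta(1)$ be the image of $1\in H_1(E,\ZZ)$. The $\gamma_j$ lift to the tail, so $\theta(\gamma_j)\in B$. Each component of $X$ over $E$ is $\CC/\Lambda$, where $\Lambda/c\calO=\{\alpha\in A:\alpha x\in B\}$. For such an $\alpha$,
\[
\alpha\cdot\det\big(\theta(\gamma_1),\ldots,\theta(\gamma_{2h}),x\big)=\det\big(\theta(\gamma_1),\ldots,\theta(\gamma_{2h}),\alpha x\big)\in\FF_c,
\]
since all entries on the right lie in $\FF_c$. The determinant on the left lies in $\mu_4$, because $\det\theta=1$ on $\Hb$. So the subspace $\Lambda/c\calO$ is $0$, $\FF_c$ or $i\FF_c$.
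\end{proof}

\begin{lemma}\label{lem:bubble}
Consider a point of $D$ whose image under $\delta$ lies in $\Mo{h,n}$. For every $\Gamma_2$-structure on $X^\dagger$, the subcurve $X_v$ at the vertex $v$ is a connected component of the preimage of $P$, and it has degree $d$ over $P$.
\end{lemma}

\begin{proof}
The curve $Y'$ consists of a smooth curve $Y_0$ of genus $h$ and trees of rational curves. Let $R$ be the tree to which $P$ is attached, or the empty set if $P$ is attached to $Y_0$. By Lemma~\ref{lem:tail}, and since $X\to Y_1$ is \'etale, each connected component of the preimage of $P\cup R$ in $X$ is a smooth genus one curve over $P_0$ with trees of rational curves attached.

The curve $X_v$ is connected and has points over $p_1,p_2$ and $p_3$. So it contains a component $X_0$ over $P_0$. As $X_v$ has arithmetic genus one, it contains no other component of positive genus, and in particular none over $Y_0$. It therefore lies in the connected component $\widehat X$ of the preimage of $P\cup R$ that contains $X_0$. Let $X'\subseteq\widehat X$ be the part lying over $P$. It is connected, since the cover is trivial over $R$. We show that $X_v=X'$.

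The vertex $v$ has valence $|S|+d=28c$, so by stability $X_0$ has at most $28c$ special points. If $X_0$ were the cover $\CC/c\calO$ of $E$, it would have $4c^2>28c$ special points over the three branch points on $P_0$ alone. By Lemma~\ref{lem:tail}(2), the curve $X'$ thus has degree $d$ over $P$. It has $24c$ points over the $p_j,q_j$. These include the points labeled by $S$, so they are exactly those points.

Consider a rational component of $X'$ that meets the rest of $X'$ in one node. Its image in $P$ contains only one node of $P$, and hence at least one of the $p_j,q_j$. So this component contains a point of $S$ and belongs to $X_v$. The dual graph of $\widehat X$ is a tree, and $X_v$ is connected and contains $X_0$. It follows that $X'\subseteq X_v$.

The log canonical bundle of $X$ has degree $|S|+d$ on both $X'$ and $X_v$, and it has positive degree on every component. Hence $X'=X_v$.
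\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
By Lemma~\ref{lem:tail}(1), the map $D\to\Mb{h,n}$ given by the tail agrees with $\delta$. Therefore
\[
\Phi_s\Psi[\cl Z]=\Phi_0\Psi(\kappa_1^s\cap[\cl Z]).
\]
Since $\kappa_1$ is ample, $\kappa_1^s\cap[\cl Z]$ is a positive combination of points of $\Mo{h,n}$. So we may assume that $Z$ is a point.

Let $V$ be the fiber of $\Mb{h,n+m+1}\to\Mb{h,n}$ over $Z$. It is irreducible of dimension $m+1$. By Lemma~\ref{lem:gysin}(1), the class $\zeta_{\Gamma_1}^!\delta^*[Z]$ is a positive combination of the irreducible components $T$ of the fiber of $D$ over $Z$, and each $T$ has dimension $m+7$. The map
\[
T\to V\times\Mb{0,9}
\]
given by $(Y',P)$ is proper and quasi-finite, and hence surjective.

By Lemma~\ref{lem:bubble}, the nodes of any $\Gamma_2$-structure lie over the node $Y'\cap P$, so they persist along $T$. We can thus apply Lemma~\ref{lem:gysin}(2). Let $\psi'$ on $V$ and $\psi_P$ on $\Mb{0,9}$ be the cotangent classes at the two branches of $Y'\cap P$. As $X\to Y$ is \'etale over this node, each of the $d$ edges contributes $-\psi'-\psi_P$. Since $d$ is even, $\Phi_0\Psi[Z]$ is a positive combination of the classes
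\begin{equation}\label{eq:term}
\eta_*\big((\psi'+\psi_P)^d\cap[T']\big).
\end{equation}
Here $T'$ runs over the components of the finite \'etale covers $T_{\Gamma_2}\to T$, and $\eta:T'\to\Mb{1,11}$ is given by $(X_v,o,a_1,b_1,\ldots,a_5,b_5)$. There is at least one such $T'$, because we can deform $Y'$ in the base cover until it lies over $Z$.

At a general point of $T'$ the curve $P$ is smooth. By Lemmas~\ref{lem:tail} and~\ref{lem:bubble}, the cover $X_v\to E$ is $u:E_\ell\to E$ with $\ell\in\{\FF_c,i\FF_c\}$. The point $o$ lies over $0\in E$ and can be taken as the origin. Moreover $u(b_j)=i\,u(a_j)$ by the choice of the labels. So $\eta$ maps $T'$ into $\cl{Z_\ell}=\cl{Z_c}$. The class \eqref{eq:term} has dimension $m+7-d=5$, and is thus a multiple of $[\cl{Z_c}]$.

On a dense open subset of $T'$, the value of $\eta$ and the point $(P,p_j,q_j)\in\Mo{0,8}$ determine each other up to finitely many choices. Hence $\eta$ surjects onto $\cl{Z_c}$. Each component of a general fiber maps generically finitely onto $V\times U$, where $U\simeq\PP^1$ is a fiber of the map $\Mb{0,9}\to\Mb{0,8}$ that forgets the node. Up to a positive factor, the coefficient of $[\cl{Z_c}]$ in \eqref{eq:term} is therefore
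\[
\int_{V\times U}(\psi'+\psi_P)^{m+2}=(m+2)\int_V(\psi')^{m+1}\int_U\psi_P=(m+2)\cdot(2h-2+n)\cdot6>0.
\]
The integral over $V$ is computed by applying the string equation $m$ times and then the dilaton equation.
\end{proof}

\section{Removing the marked points}\label{sec:unmark}

Forgetting marked points can destroy a class. We instead turn them into branch points, one at a time.

\begin{proposition}\label{prop:unmark}
Let $h,n\geq1$. Let $G$ be a cyclic group of order $e>1$, all of whose prime factors exceed $2h+1$. Let $\gamma_1,\ldots,\gamma_b$ be nontrivial elements, of orders $e_1,\ldots,e_b$, that generate $G$ and have product $1$. Set
\begin{equation}\label{eq:genus}
g=e(h-1)+1+\sum_{j=1}^b\frac e2\Big(1-\frac1{e_j}\Big).
\end{equation}
There exist a Hurwitz correspondence $\Psi:\CH^*(\Mb{h,n})\to\CH^*(\Mb{g,n-1})$ and an elementary operator $\Phi$ such that $\Phi\Psi[\cl Z]$ is a positive multiple of $[\cl Z]$ for every subvariety $Z\subseteq\Mo{h,n}$.
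\end{proposition}

\begin{proof}
Let $\Hb$ be the stack of pointed admissible $G$-covers $X\to Y$ with $Y\in\Mb{h,n+b-1}$, with trivial monodromy over $y_1,\ldots,y_{n-1}$ and monodromy $\gamma_j$ over $y_{n-1+j}$. Let $\delta$ remember $(Y,y_1,\ldots,y_n)$, and let $\phi$ remember $X$ with the distinguished points over $y_1,\ldots,y_{n-1}$. The connected $G$-cover of $\PP^1$ with monodromy $\gamma_1,\ldots,\gamma_b$ has genus $g-eh$. In particular $g\geq eh>2h$.

Let $\Gamma$ be the graph with one edge and $\Mb{\Gamma}=\Mb{h,n}\times\Mb{g-h,1}$. Let $\Phi$ be pullback along $\zeta_\Gamma$, followed by multiplication with $\kappa_1^{b-2}$ from the second factor and pushforward to the first factor.

We first describe $D=\Hb\times_{\Mb{g,n-1}}\Mb{\Gamma}$. At a general point of a component of $D$, the curve $Y$ has one node. The curve $X$ has a separating node $x$ that cuts off a subcurve $X_1$ of genus $h$ containing the $n-1$ remembered points. The vanishing cycle of $x$ is null-homologous and covers the vanishing cycle of $Y$. So $Y$ has two smooth components.

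The group $G$ acts transitively on the nodes of $X$. Hence the dual graph of $X$ is a tree, and each of its edges ends in a leaf. If $X_1$ were reducible, the other side of $x$ would be a leaf of genus $g-h>h$, and $X_1$ would contain a translate of it. This is impossible, so $X_1$ is smooth and $x$ is the only node of $X$ on it.

The stabilizer of $X_1$ acts faithfully on $X_1$ and fixes $x$. By the Riemann--Hurwitz formula, an automorphism of prime order $p$ with a fixed point on a curve of genus $h\geq1$ satisfies $p\leq2h+1$. The stabilizer is therefore trivial. So $X_1$ maps isomorphically to a component $Y'$ of $Y$, which carries $y_1,\ldots,y_{n-1}$ and none of the $b$ branch points. The other component $P$ is rational. It follows that the projection of $D$ to the first factor $\Mb{h,n}$ agrees with $\delta$.

By Lemma~\ref{lem:gysin}(1), the class $\zeta_\Gamma^!\delta^*[\cl Z]$ is a positive combination of the components $T$ of the preimage of $\cl Z$ in $D$. This preimage is not empty, since we can attach $e$ copies of a curve in $Z$ to the $G$-cover of $\PP^1$. Each $T$ has dimension $\dim Z+b-2$, so the quasi-finite proper map $T\to\cl Z\times\Mb{0,b+1}$ is surjective. The contribution of $T$ to $\Phi\Psi[\cl Z]$ is $[\cl Z]$ times the degree of $\kappa_1^{b-2}$ on a general fiber of $T\to\cl Z$.

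The point of $\Mb{g-h,1}$ determines the curve lying over $P$ together with its $e\geq5$ points over the node. This pair has finitely many automorphisms, so it determines the point of $\Mo{0,b+1}$ up to finitely many choices. The fiber thus maps generically finitely to $\Mb{g-h,1}$, and the degree is positive because $\kappa_1$ is ample.
\end{proof}

\begin{corollary}\label{cor:unmark}
For all $h,n\geq1$ there exists $g_0$ with the following property. Let $g\geq g_0$, and let $Z\subseteq\Mo{h,n}$ be a subvariety such that $[\cl Z]$ is not $F$-invariant. Then some composition of Hurwitz correspondences, restricted at each step to one irreducible component, takes $Z$ to a subvariety $Z'\subseteq\Mo{g}$ such that $[\cl{Z'}]$ is not $F$-invariant. The bound $g_0$ does not depend on $F$ or $Z$.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:unmark}, if $[\cl Z]$ is not $F$-invariant, then neither is $\Psi[\cl Z]$, and hence neither is the class of one of its components. We apply this $n-1$ times with $b=2$ and with $G$ of the smallest admissible prime order. This reduces us to the case $n=1$. It remains to show that \eqref{eq:genus} takes all large values.

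Choose a prime $p>2h+1$ such that $a=(p-1)/2$ is odd. By Dirichlet's theorem there is a prime $p'>p$ with $p'\equiv-1\pmod a$. Then $a'=(p'-1)/2$ is coprime to $a$. For $e=pp'$, branch points of order $p$, $p'$ and $pp'$ contribute
\[
p'a,\qquad pa',\qquad \frac{pp'-1}{2}=p'a+a'=pa'+a
\]
to \eqref{eq:genus}. These three numbers have no common factor. In a cyclic group of odd order, $1$ is a product of $k$ generators for every $k\geq2$. So we may use any number $k\geq2$ of branch points of each of the three orders, and we obtain every sufficiently large $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N$ have genus $h$ and $n\geq1$ marked points. A differential is determined up to scale by its divisor, so the image $Z$ of $\PP N$ in $\Mo{h,n}$ comes from $N$. By Theorem~\ref{thm:heegner} we can choose $c>7$ such that $[\cl{Z_c}]$ is not $F$-invariant. By Theorem~\ref{thm:extract}, the class $\Psi[\cl Z]$ is not $F$-invariant. By Lemma~\ref{lem:covering}, one of its components comes from a covering construction of $N$ and has a class that is not $F$-invariant.

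Corollary~\ref{cor:unmark} and Lemma~\ref{lem:covering} now give, for every large $g$, a covering construction $M$ of $N$ whose class in $\Mb{g}$ is not $F$-invariant. This class is nonzero, so $\PP M\to\Mo{g}$ is generically finite onto its image. Forgetting the marked regular points of $M$ therefore changes the class only by a positive factor. All genera involved depend only on $h$, $n$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Suppose the span is finite-dimensional. Choose finitely many classes that generate it, and a field $F$ over which they are defined. By Lemma~\ref{lem:invariant}, the classes of all components are then $F$-invariant. For $\Mb{1,11}$ this contradicts Theorem~\ref{thm:heegner}, because $Z_c$ comes from a component. For $\Mb{g}$ we obtain a contradiction by applying Corollary~\ref{cor:unmark} and Lemma~\ref{lem:covering} to $Z_c$, using that $g_0$ is independent of $F$ and $c$.
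\end{proof}

\appendix

\section{Abel--Jacobi invariants of Heegner cycles}\label{sec:AJ}

We prove Theorem~\ref{thm:heegner}. The strategy is due to Schoen \cite{Schoen}: the Abel--Jacobi invariant of a Heegner cycle of large conductor is small and nonzero, while the order of a torsion cycle is bounded for arithmetic reasons. Versions in higher weight and level $\Gamma_1(N)$, $N\geq5$, are in \cite{BDLP,Lil}. We need the cusp form $\Delta$ of level one and differences of conjugate cycles, so we give the argument in full.

\subsection*{The Kuga--Sato variety}
Let $Y(4)$ be the modular curve over $\QQ(i)$ with complex points $\Gamma(4)\backslash\HH$. Let $W^\circ$ be the tenfold fiber power of its universal elliptic curve, and let $W$ be Deligne's smooth projective compactification. The group $\Theta=((\ZZ/4)^2\rtimes\mu_2)^{10}\rtimes S_{10}$ acts on $W$ by translations, sign changes and permutations. Let $\chi$ be the character that is trivial on translations, is the product on $\mu_2^{10}$ and is the sign on $S_{10}$. Set
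\[
\epsilon=\sum_{\vartheta\in\Theta}\chi(\vartheta)\vartheta\in\ZZ[\Theta],\qquad\text{so that }\epsilon^2=|\Theta|\epsilon.
\]
We use two facts from \cite[Theorem 1.2.1 and Sections 2--3]{Scholl}.
\begin{itemize}
\item[(K1)] The space $\epsilon H^*(W,\QQ)$ is the parabolic cohomology of weight $12$. It lies in degree $11$ and has only the Hodge types $(11,0)$ and $(0,11)$. In particular it injects into $H^{11}(W^\circ,\QQ)$.
\item[(K2)] The compactification is toric near the cusps, and each fiber over a cusp is a finite disjoint union of tori. The Chow groups of these fibers are thus generated by finitely many subvarieties.
\end{itemize}

Let $W'\subset W^\circ$ be the open set where the points $0,x_1,\ldots,x_{10}$ are distinct. It has an \'etale map to $\Mo{1,11}$ defined over $\QQ(i)$. Let $z_\ell$ be the closure in $W$ of the preimage of $Z_\ell$. Since $\Aut(E_\ell)=\{\pm1\}$, the cycle $z_\ell$ consists of one copy of $C_\ell^5$ in each of the $24$ fibers that lie over the point $[E_\ell]$ of the $j$-line. We have $\sigma z_\ell=z_{\sigma\ell}$ for $\sigma\in\Aut(\CC/\QQ(i))$.

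\subsection*{Periods}
The fiber of $W^\circ$ over $\tau\in\HH$ is $(\CC/(\ZZ+\ZZ\tau))^{10}$. The form
\[
\Omega=\Delta(\tau)\,d\tau\wedge dx_1\wedge\ldots\wedge dx_{10}
\]
extends to a holomorphic form on $W$. For a basis $\omega_1,\omega_2$ of $\Lambda_\ell$ with $\tau_\ell=\omega_2/\omega_1\in\HH$ we set
\begin{equation}\label{eq:I}
a=|\omega_1|^2,\qquad I(\ell)=i\int_0^\infty\Delta(\tau_\ell+it)\,t^5(at+2c)^5\,dt.
\end{equation}
Note that $\operatorname{Im}\tau_\ell=c/a$.

\begin{proposition}\label{prop:periods}
There exist a lattice $\Pi\subset\CC$ containing the periods of $\Omega$ and nonzero integers $k_1,k_2$ with the following property. For all $c$ and $\ell$, the cycle $k_1\epsilon z_\ell$ bounds an integral chain on $W$, and the integral of $\Omega$ over this chain is congruent to $k_2I(\ell)$ modulo $\Pi$, for any choice of $\omega_1,\omega_2$.
\end{proposition}

\begin{proof}
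Real coordinates identify all fibers over $\HH$ with $\mathbb{T}=(\RR^2/\ZZ^2)^{10}$. For $\beta\in H_{10}(\mathbb{T},\ZZ)$ the period $P_\beta(\tau)=\int_\beta dx_1\wedge\ldots\wedge dx_{10}$ is a polynomial in $\ZZ[\tau]$ of degree at most $10$. Moving $\beta$ from $\tau_1$ to $\tau_2$ sweeps out a chain, over which $\Omega$ has integral
\[
\{\tau_1,\tau_2;\beta\}=\int_{\tau_1}^{\tau_2}\Delta(\tau)P_\beta(\tau)\,d\tau.
\]
This symbol is unchanged when $\SL_2(\ZZ)$ acts on all three entries. By Manin's theorem on the periods of $\Delta$ \cite{Manin}, the symbols for which $\tau_1$ and $\tau_2$ are cusps lie in a lattice $\Pi_0\subset\CC$.

Suppose $\beta=\sum_j(\gamma_j\beta_j-\beta_j)$ with $\gamma_j\in\Gamma(4)$, and fix $\tau_0\in\HH$. Moving each $\beta_j$ from $\tau_0$ to $\gamma_j^{-1}\tau_0$ gives a chain in $W^\circ$ whose boundary represents $\beta$ in the fiber over $\tau_0$. The integral of $\Omega$ over it is
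\begin{equation}\label{eq:chain}
\sum_j\Big(\{\tau_0,\infty;\beta_j\}+\{\infty,\gamma_j^{-1}\infty;\beta_j\}-\{\tau_0,\infty;\gamma_j\beta_j\}\Big)\equiv-\{\tau_0,\infty;\beta\}\pmod{\Pi_0}.
\end{equation}
Chains inside a fiber do not contribute, since $\Omega$ vanishes on fibers.

The curve $Y(4)$ retracts onto a graph. So every class in $H_{11}(W^\circ,\ZZ)$ is represented by such a chain with $\beta=0$, plus a chain in a fiber. Its period lies in $\Pi_0$. By (K1) all periods of $\Omega$ on $W$ lie in $\Pi_0\otimes\QQ$. Together with $\Pi_0$ they generate a lattice $\Pi$.

The representation $\epsilon H_{10}(\mathbb{T},\QQ)\simeq\operatorname{Sym}^{10}\QQ^2$ has no $\Gamma(4)$-coinvariants. Hence there is $k_1\geq1$ such that \eqref{eq:chain} applies to $k_1\epsilon\beta$ for all $\beta$. Moreover $P_{\epsilon\beta}=|\Theta|P_\beta$. Let now $\beta$ be the class of $C_\ell^5$ in the fiber over $\tau_\ell$. A change of the basis $\omega_1,\omega_2$ changes $\{\tau_\ell,\infty;\beta\}$ by an element of $\Pi_0$. So the $24$ components of $z_\ell$ contribute equally, and the proposition holds with $k_2=-24k_1|\Theta|$ once we show that $\{\tau_\ell,\infty;\beta\}=I(\ell)$.

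The real linear map sending $(\omega_1,\omega_2)$ to $(1,\tau)$ is $f(z)=\lambda_1z+\lambda_2\bar z$, where
\[
\lambda_1=\frac{\bar\omega_1\tau-\bar\omega_2}{2ic},\qquad\lambda_2=-\frac{\omega_1\tau-\omega_2}{2ic}.
\]
After transport to $\tau$, the period of $dx_1\wedge dx_2$ over $C_\ell$ is therefore
\[
\int_{\CC/c\calO}df(z)\wedge df(iz)=-4\lambda_1\lambda_2c^2=-a(\tau-\tau_\ell)(\tau-\bar\tau_\ell).
\]
At $\tau=\tau_\ell+it$ this equals $t(at+2c)$, and $P_\beta$ is its fifth power.
\end{proof}

\subsection*{A bound on torsion}
In this subsection Chow groups have integer coefficients. Let $\AJ$ be the Abel--Jacobi map from homologically trivial cycles of codimension $6$ on $W$ to the intermediate Jacobian. The torsion subgroup of the latter is $H^{11}(W,\ZZ(6))\otimes\QQ/\ZZ$. Bloch \cite{Bloch} constructed a homomorphism
\[
\CH^6(W_{\Qbar})_{\mathrm{tors}}\to H^{11}_{\text{\'et}}(W_{\Qbar},\QQ/\ZZ(6))
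\]
that agrees with $\AJ$ on homologically trivial classes. It is Galois equivariant \cite[Proposition A.22]{ACMV}, see also \cite[Section 5]{Lil}.

Fix two distinct primes $p,p'\equiv3\pmod4$ at which $W$ has good reduction.

\begin{proposition}\label{prop:torsion}
There exists $k_3\geq1$ with the following property. Let $z\in\CH^6(W_{\Qbar})$ be homologically trivial and fixed by $\Fr_p$ and $\Fr_{p'}$. If a nonzero multiple of $z$ is algebraically trivial, then $k_3\AJ(\epsilon z)=0$.
\end{proposition}

\begin{proof}
Algebraically trivial cycles map under $\AJ$ to a subtorus whose Hodge structure has types $(5,6)$ and $(6,5)$. By (K1) this subtorus is killed by $\epsilon$.

The group of algebraically trivial classes is divisible. So we can write $z=t+w$, where $t$ is torsion and $w$ is algebraically trivial. Then $\AJ(\epsilon z)=\AJ(\epsilon t)$. The class $\Fr_pt-t=w-\Fr_pw$ is algebraically trivial, so $\AJ(\epsilon\Fr_pt)=\AJ(\epsilon t)$. By the equivariance of Bloch's map, $\AJ(\epsilon t)$ is fixed by $\Fr_p$.

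For a prime $l\neq p$, the $l$-primary part of $\AJ(\epsilon t)$ is therefore killed by the determinant of $1-\Fr_p$ on $H^{11}_{\text{\'et}}(W_{\Qbar},\QQ_l(6))$. By \cite{Deligne} this determinant is a rational number independent of $l$, and it is nonzero because the weight is $-1$. The $p$-primary part is bounded in the same way using $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heegner}]
We may enlarge $F$, so we assume that the generators in (K2) are defined over $F$. Choose $\sigma$, $\varpi$ and $\nu$ as in Lemma~\ref{lem:galois}. Let $c\neq p,p'$, and set $\ell=\FF_c$ and $\ell'=\sigma\ell=\varpi^{2\nu}\FF_c$. Suppose that $[\cl{Z_\ell}]$ is $F$-invariant.

Then $z_{\ell'}-z_\ell\sim0$ on $W'$, with rational coefficients. By localization, $z_{\ell'}-z_\ell\sim w_1+w_2$ on $W$. Here $w_1$ is supported on the closures of the divisors $x_j=0$ and $x_j=x_k$, and $w_2$ is a combination of the generators in (K2). Each of these divisors is fixed pointwise by an element $\vartheta$ with $\chi(\vartheta)=-1$. Hence $\epsilon w_1=0$, and
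\[
\sigma(\epsilon z_\ell)-\epsilon z_\ell\sim\epsilon w_2.
\]
The right-hand side is fixed by $\sigma$, and some power $\sigma^k$ with $k\geq1$ fixes $\ell$. Summing the first $k$ conjugates of this relation gives $k\epsilon w_2\sim0$.

So the integral cycle $z=k_1\epsilon(z_{\ell'}-z_\ell)$ has an algebraically trivial nonzero multiple, over $\CC$ and hence over $\Qbar$. It is homologically trivial by Proposition~\ref{prop:periods}, and it is fixed by $\Fr_p$ and $\Fr_{p'}$ by Lemma~\ref{lem:galois}. We have $\epsilon z=|\Theta|z$. Applying Proposition~\ref{prop:torsion} and evaluating on $\Omega$, we obtain
\begin{equation}\label{eq:lattice}
k_2k_3|\Theta|\big(I(\ell')-I(\ell)\big)\in\Pi.
\end{equation}

The elements $1$ and $\varpi^{2\nu}$ are primitive in $\calO$. We can thus use them as $\omega_1$ for $\Lambda_\ell$ and $\Lambda_{\ell'}$, which gives $a=1$ and $a=25^\nu$ respectively. For fixed $a$ and $c\to\infty$, the expansion $\Delta=q+O(q^2)$ in \eqref{eq:I} shows that the absolute value of the integral is
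\[
(1+o(1))\,\frac{5!\,(2c)^5}{(2\pi)^6}\,e^{-2\pi c/a}.
\]
Hence $I(\ell')$ tends to zero and is nonzero for large $c$, while $I(\ell)/I(\ell')$ tends to zero. The number in \eqref{eq:lattice} is therefore nonzero and tends to zero. Since $\Pi$ is discrete and independent of $c$, condition \eqref{eq:lattice} fails for all large $c$.
\end{proof}

\end{document}
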